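\documentclass[a4paper,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cost}{cost}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\mathcal H^s}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}

\setlist[enumerate]{label=(\arabic*), ref=(\arabic*)}

\title[The commensurability criterion for Lipschitz surjections]
{A short proof of the commensurability criterion for Lipschitz surjections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
G\'asp\'ar determined when a dust-like self-similar or graph-directed set is a
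Lipschitz image of another one of the same dimension, provided that one of them
has commensurable ratios. We give a short proof of this theorem, which also
extends a necessary condition of Falconer and Marsh from bi-Lipschitz maps to
Lipschitz surjections.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{iterated function system} (IFS) is a finite family
$\Phi=\{S_1,\dots,S_n\}$ of contracting similarities of $\R^d$. It generates a
\emph{self-similar set}, the unique nonempty compact set $X$ with
$X=\bigcup_i S_i(X)$, which is called \emph{dust-like} when this union is
disjoint. We write $R(\Phi)$ for the set of ratios of the maps $S_i$.

For dust-like self-similar sets $X$ and $Y$ of different Hausdorff dimensions,
Balka and Keleti \cite{BK} showed that $Y$ is a Lipschitz image of $X$ exactly
when $X$ has the larger dimension. For equal dimensions, the answer depends on
the arithmetic of the ratios. If all the maps generating $X$ have the same ratio
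\cite{BK}, or all the maps generating $Y$ do \cite{RX}, then a Lipschitz
surjection exists only when a bi-Lipschitz bijection does. G\'asp\'ar \cite{G}
settled the problem under the following weaker hypothesis.

\begin{Def}
A subset of $(0,1)$ is \emph{commensurable} if its elements are rational powers
of one another.
\end{Def}

\begin{Thm}[{\cite[Theorem 1.4]{G}}]\label{ifs}
Suppose that the IFSs $\Phi$ and $\Psi$ generate dust-like sets $X$ and $Y$ of
the same positive Hausdorff dimension, and that at least one of $R(\Phi)$ and
$R(\Psi)$ is commensurable. Then $Y$ is a Lipschitz image of $X$ if and only if
$R(\Phi)\cup R(\Psi)$ is commensurable.
\end{Thm}

The purpose of this note is to give a short proof of this result in its full
form, which concerns the graph-directed sets of Mauldin and Williams \cite{MW}.

\begin{Def}
A \emph{graph-directed IFS} (GD-IFS) $\Phi$ attaches a contracting similarity
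$S_e$ of $\R^d$, of ratio $r_e$, to every edge $e$ of a finite directed graph
(loops and parallel edges are allowed). Its \emph{attractors} are the nonempty
compact sets $X_i$, indexed by the vertices, that satisfy
\begin{equation}\label{attractor}
X_i=\bigcup_{j}\ \bigcup_{e\colon i\to j}S_e(X_j).
\end{equation}
We call $\Phi$ \emph{dust-like} if all these unions are disjoint, and
\emph{strongly connected} if its graph is.
\end{Def}

The \emph{ratio} $r_Q$ of a finite walk $Q$ is the product of the ratios of its
edges; the empty walk has ratio $1$. A \emph{cycle} is a nonempty closed walk
that repeats no vertex before returning to its start, and $R(\Phi)$ is the finite
set of ratios of cycles. An IFS is a GD-IFS with one vertex, so the next theorem
contains Theorem~\ref{ifs}.

\begin{Thm}[{\cite[Theorem 1.9]{G}}]\label{main}
Suppose that the dust-like strongly connected GD-IFSs $\Phi$ and $\Psi$ have
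attractors $X$ and $Y$ of the same Hausdorff dimension $s>0$. If at least one of
$R(\Phi)$ and $R(\Psi)$ is commensurable, then these conditions are equivalent:
\begin{enumerate}
\item\label{surj} $Y$ is a Lipschitz image of $X$;
\item\label{comm} $R(\Phi)\cup R(\Psi)$ is commensurable.
\end{enumerate}
\end{Thm}

In \cite{G}, the implication $\ref{surj}\Rightarrow\ref{comm}$ is proved by two
different arguments, according to which of the two systems is assumed to have
commensurable ratios. We obtain both cases from one statement, which needs neither
assumption.

\begin{Thm}\label{powers}
Suppose that the dust-like strongly connected GD-IFSs $\Phi$ and $\Psi$ have
attractors $X$ and $Y$ of the same Hausdorff dimension $s>0$, and that $Y$ is a
Lipschitz image of $X$. Then every element of $R(\Phi)$ has a positive integer
power that is a product of elements of $R(\Psi)$, and vice versa.
\end{Thm}

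For bi-Lipschitz equivalent self-similar sets, this conclusion is due to Falconer
and Marsh \cite[Theorem 3.3]{FM}. For surjections it appears to be new, and it
decides some cases that Theorem~\ref{main} does not cover.

\begin{Example}
The IFSs $\{x/9,\,(4x+5)/9\}$ and $\{x/25,\,(16x+9)/25\}$ generate dust-like
subsets of $[0,1]$ of dimension $1/2$, and neither has commensurable ratios. No
positive integer power of $1/9$ is a product of factors $1/25$ and $16/25$, so
neither set is a Lipschitz image of the other.
\end{Example}

Our starting point is an idea of Ruan and Xiao \cite[Section 4]{RX}, adapted to
graphs in \cite[Section 3]{G}: if a finite union of scaled copies of $X$ has least
measure among those that map onto $Y$ with a given Lipschitz constant, then the
map preserves measure up to a constant factor. The new step is
Proposition~\ref{finite}. By considering all minimizers at once, we show in a few
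lines that they involve only finitely many scales. This replaces both the
martingale argument of \cite[Section 4]{G} and the estimate that the image of a
cell contains a cell of comparable size (\cite[Proposition 5.1]{RX},
\cite[Proposition 3.8]{G}). The proof then ends, as in \cite{G}, with the
pigeonhole principle along a cycle. A related finiteness property of bi-Lipschitz
maps was found by Rao, Ruan and Wang \cite{RRW}. The papers \cite{RX,G} also study
maps whose image merely has positive measure; these play no role in
Theorem~\ref{main}, and we do not consider them.

For $\ref{comm}\Rightarrow\ref{surj}$, the proof in \cite{G} rebuilds both systems
as primitive homogeneous ones and adapts the mass decomposition lemma of Xi and
Xiong \cite{XX}. We count balls instead, using a lemma of Furstenberg on integer
matrices. That lemma, and its use to match up the edges of two graphs, come from
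the proof of Parry's finite equivalence theorem in symbolic dynamics; see
\cite{P} and \cite[Section 8.3]{LM}.

All the borrowed steps are proved below. We rely only on the Arzel\`a--Ascoli
theorem, the Perron--Frobenius theorem, and the fact that the attractors of a
dust-like strongly connected GD-IFS have a common dimension $s$ and positive
finite $\Hs$-measure \cite[Theorem 3]{MW}.

Section~\ref{sec:walks} fixes the notation, and Section~\ref{sec:covers}
establishes the finiteness of the set of scales. Theorem~\ref{powers} and the
implication $\ref{surj}\Rightarrow\ref{comm}$ are deduced in
Section~\ref{sec:necessity}. The converse is proved in
Section~\ref{sec:construction}.

\section{Spaces of walks}\label{sec:walks}

From now on, $\Phi$ and $\Psi$ are dust-like strongly connected GD-IFSs whose
attractors $X_i$ and $Y_v$ have dimension $s>0$, and $X$ and $Y$ are among these
attractors. We write $\rho$ for the least edge ratio of $\Phi$. This section is
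phrased for $\Phi$, and the analogous notation and facts are used for $\Psi$.

Identify the infinite walk $e_1e_2\dots$ starting at $i$ with the point
$\lim_n S_{e_1}\circ\dots\circ S_{e_n}(0)$. Since $\Phi$ is dust-like, each point
of $X_i$ corresponds to exactly one such walk. For distinct $x,x'\in X_i$ with
longest common prefix $Q$, put
\[\dist(x,x')=r_Q.\]
Their Euclidean distance lies between $\delta r_Q$ and $\Delta r_Q$, where
$\delta>0$ is the least gap between two sets in one of the unions
\eqref{attractor} and $\Delta$ is the largest diameter of an attractor. The two
metrics are thus bi-Lipschitz equivalent, so we may, and will, use $\dist$
throughout. In this metric $X_i$ has diameter at most $1$, and we still have
$0<\Hs(X_i)<\infty$.

For a walk $Q$ from $i$ to $j$, the map $S_Q\colon X_j\to X_i$ that prepends $Q$
multiplies distances by $r_Q$. Its image is the \emph{cell} $X_Q$, and
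$\Hs(X_Q)=r_Q^s\Hs(X_j)$. By a ball we always mean a closed ball.

\begin{Lemma}\label{balls}
Let $\tau>0$. The ball of radius $\tau$ about $x\in X_i$ is $X_Q$, where $Q$ is
the shortest prefix of $x$ with $r_Q\le\tau$. If $Q$ is nonempty, then
$r_Q>\rho\tau$. The balls of radius $\tau$ form a finite partition of $X_i$.
\end{Lemma}
\begin{proof}
The ratios of the prefixes of $x$ decrease strictly, so $\dist(x,x')\le\tau$
exactly when $x'$ begins with $Q$. Removing the last edge of $Q$ leaves a walk of
ratio greater than $\tau$, whence $r_Q>\rho\tau$. Finally, all points of $X_Q$
give the same $Q$, and the length of $Q$ is bounded in terms of $\tau$.
\end{proof}

In particular, every cell $X_Q$ is the ball of radius $r_Q$ about each of its
points.

\begin{Lemma}\label{cycles}
For every finite walk $Q$ there is a walk $Q'$ without repeated vertices such that
$r_Q/r_{Q'}$ is a (possibly empty) product of elements of $R(\Phi)$. If $Q$ is
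closed, then $r_Q$ itself is such a product.
\end{Lemma}
\begin{proof}
Delete cycles from $Q$, one at a time, until no vertex is repeated. The endpoints
do not change, so a closed walk is reduced to the empty walk.
\end{proof}

\section{Minimal covers}\label{sec:covers}

In this section and the next, we assume that $Y$ is a Lipschitz image of $X$.

\begin{Def}
A \emph{cover} of $Y_v$ is a finite list $\F=(t_k,f_k)_{k=1}^N$, where
$t_k\ge\rho$, the map $f_k\colon X_{i_k}\to Y_v$ is $t_k$-Lipschitz, and the images
of the maps $f_k$ have union $Y_v$. The numbers $t_k$, which need not be the
optimal Lipschitz constants, are the \emph{scales} of $\F$. For Borel sets
$U\subseteq Y_v$, let
\[
\mu_\F(U)=\sum_{k=1}^N t_k^s\,\Hs\bigl(f_k^{-1}(U)\bigr),
\]
and define
\[
\cost\F=\frac{\mu_\F(Y_v)}{\Hs(Y_v)}
=\sum_{k=1}^N t_k^s\,\frac{\Hs(X_{i_k})}{\Hs(Y_v)}.
\]
\end{Def}

We say that covers $\F_n=(t_{n,k},f_{n,k})_k$ \emph{converge} to
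$\F=(t_k,f_k)_k$ if all of them have the same $v,N,i_1,\dots,i_N$, and for every
$k$ we have $t_{n,k}\to t_k$ and $f_{n,k}\to f_k$ uniformly. In that case
$\cost\F_n\to\cost\F$. The next two lemmas are our version of the minimization
argument of \cite{RX,G}.

\begin{Lemma}\label{compact}
A sequence of covers of bounded cost has a subsequence that converges to a cover.
\end{Lemma}
\begin{proof}
A bound on the cost bounds the scales. It also bounds $N$, because the scales are
at least $\rho$. Along a subsequence, therefore, $v,N,i_1,\dots,i_N$ are constant,
the scales converge to numbers $t_k\ge\rho$, and, by the Arzel\`a--Ascoli theorem,
the maps converge uniformly to $t_k$-Lipschitz maps $f_k$. The union of the images
of the $f_k$ is compact, and it is dense in $Y_v$ by uniform convergence. Hence it
equals $Y_v$.
\end{proof}

A Lipschitz surjection $X\to Y$, taken with a large enough scale, is a cover. Let
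$c$ be the infimum of the costs of all covers of all the sets $Y_v$. By
Lemma~\ref{compact} it is attained, and so $c>0$. Call a cover \emph{minimal} if
its cost is $c$, and let $T$ be the set of all scales of all minimal covers.

\begin{Lemma}\label{zoom}
Let $\F=(t_k,f_k)_k$ be a minimal cover of $Y_v$, and let $P$ be a finite walk
starting at $v$.
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{linear} We have $\mu_\F(Y_P)=c\,\Hs(Y_P)$.
\item\label{scale} If $f_k(x)\in Y_P$ and $Q$ is the shortest prefix of $x$ with
$t_kr_Q\le r_P$, then $t_kr_Q/r_P\in T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We magnify the part of $\F$ lying over $Y_P$. For each $k$, partition $X_{i_k}$
into balls of radius $r_P/t_k$, written as cells $X_Q$ as in Lemma~\ref{balls}.
Each set $f_k(X_Q)$ has diameter at most $r_P$, so it either lies in $Y_P$ or is
disjoint from it. Whenever $f_k(X_Q)\subseteq Y_P$, form the pair
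\[\bigl(t_kr_Q/r_P,\ S_P^{-1}\circ f_k\circ S_Q\bigr).\]
The first entry is a Lipschitz constant for the second. It is at least $\rho$, by
Lemma~\ref{balls} if $Q$ is nonempty, and because $t_k\ge\rho$ otherwise. These
pairs thus form a cover $\F_P$ of $Y_w$, where $w$ is the endpoint of $P$. Summing
over them, we find
\[
\cost\F_P=\sum_{k,Q}\frac{t_k^s\,\Hs(X_Q)}{r_P^s\,\Hs(Y_w)}
=\frac{\mu_\F(Y_P)}{\Hs(Y_P)}.
\]
Hence $\mu_\F(Y_P)\ge c\,\Hs(Y_P)$ for every $P$. The sum of these inequalities
over the walks from $v$ of a given length is $\mu_\F(Y_v)\ge c\,\Hs(Y_v)$, in which
equality holds. So equality holds for every $P$. This proves \ref{linear}, and it
shows that $\F_P$ is minimal, which gives \ref{scale}.
\end{proof}

\begin{Prop}\label{finite}
The set $T$ is finite.
\end{Prop}
\begin{proof}
Suppose not. Reordering the lists, we obtain minimal covers
$\F_n=(t_{n,k},f_{n,k})_k$ whose first scales $t_{n,1}$ are pairwise distinct. By
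Lemma~\ref{compact}, we may assume that they converge to a cover
$\F=(t_k,f_k)_{k=1}^N$ of some $Y_v$, which is again minimal.

The images of $f_2,\dots,f_N$ do not cover $Y_v$, since otherwise we could lower
the cost by discarding $f_1$. They are compact, so some cell $Y_P$ is disjoint from
all of them. For large $n$, every $f_{n,k}$ is uniformly within $r_P$ of $f_k$, and
therefore $f_{n,k}^{-1}(Y_P)=f_k^{-1}(Y_P)$. This set is empty for $k\ge2$, so
Lemma~\ref{zoom}\ref{linear} gives
\[
0<c\,\Hs(Y_P)=\mu_{\F_n}(Y_P)=t_{n,1}^s\,\Hs\bigl(f_1^{-1}(Y_P)\bigr).
\]
Thus $t_{n,1}$ is the same for all large $n$, a contradiction.
\end{proof}

\section{Proof of the necessity}\label{sec:necessity}

\begin{proof}[Proof of Theorem~\ref{powers}]
Fix a minimal cover $(t_k,f_k)_k$ of some $Y_v$, and let $C$ be a cycle in either
graph. By strong connectivity, from each vertex of that graph there is an infinite
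walk with tail $CCC\dots$. If $C$ belongs to $\Phi$, let $x\in X_{i_1}$ be such a
walk, and put $k=1$ and $y=f_1(x)$. If $C$ belongs to $\Psi$, let $y\in Y_v$ be
such a walk, and choose $k$ and $x$ with $f_k(x)=y$.

Let $P_n$ be the prefix of $y$ of length $n$, and let $Q_n$ be the shortest prefix
of $x$ with $t_kr_{Q_n}\le r_{P_n}$. The lengths of the walks $Q_n$ are
nondecreasing and tend to infinity. By Lemma~\ref{zoom}\ref{scale} and
Proposition~\ref{finite}, the triple
\[
\bigl(r_{Q_n}/r_{P_n},\ \text{endpoint of }Q_n,\ \text{endpoint of }P_n\bigr)
\]
takes only finitely many values. Hence there are arbitrarily large indices $m<n$
with the same triple. Write $Q_n=Q_mQ$ and $P_n=P_mP$. Then $Q$ and $P$ are closed
walks, and $r_Q=r_P<1$.

If $m$ is large, then one of these two walks lies in the tail $CCC\dots$, so its
ratio is a positive integer power of $r_C$. The other is a closed walk in the other
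graph, so by Lemma~\ref{cycles} its ratio is a product of cycle ratios of that
graph.
\end{proof}

\begin{proof}[Proof of $\ref{surj}\Rightarrow\ref{comm}$]
One of the sets $R(\Phi)$ and $R(\Psi)$ consists of rational powers of a single
number. By Theorem~\ref{powers}, the other consists of rational powers of the same
number.
\end{proof}

\section{Construction of a Lipschitz surjection}\label{sec:construction}

Assume now that $R(\Phi)\cup R(\Psi)$ is commensurable. As this set is finite, its
elements are integer powers of some $r\in(0,1)$.

For $n\ge0$, an \emph{$n$-ball} of $X$ is a ball of radius $r^n$. We regard the
\emph{level} $n$ as part of the data of the ball. The only $0$-ball is $X$. By
Lemma~\ref{balls}, each $n$-ball is partitioned into finitely many $(n+1)$-balls,
its \emph{children}. The \emph{type} of an $n$-ball is its isometry class after
its metric has been multiplied by $r^{-n}$. The children are the balls of radius
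$r$ in this rescaled space, so the number $A_{a,a'}$ of children of type $a'$ of a
ball of type $a$ depends only on $a$ and $a'$. This defines a matrix $A$ indexed by
the types occurring in $X$. The same definitions for $Y$ give a matrix $B$.

\begin{Lemma}\label{types}
The matrices $A$ and $B$ are finite and irreducible, and each has a positive right
eigenvector with eigenvalue $r^{-s}$.
\end{Lemma}
\begin{proof}
It suffices to treat $A$. By Lemma~\ref{balls}, an $n$-ball is a cell $X_Q$ with
$r_Q/r^n\in(\rho,1]$. This number and the endpoint of $Q$ determine its type. By
Lemma~\ref{cycles}, we have $r_Q/r^n=r_{Q'}r^z$, where $z\in\Z$ and $Q'$ is one of
finitely many walks. Only finitely many numbers of this form lie in $(\rho,1]$, so
there are finitely many types.

Extend $Q$ to a longer closed walk $W$. By Lemma~\ref{cycles}, $r_W=r^m$ for an
integer $m>n$. Then $X_W\subseteq X_Q$ is an $m$-ball of the same type as the
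$0$-ball $X$. Every ball descends from the $0$-ball, so every ball has descendants
of all types. In other words, $A$ is irreducible.

Finally, let $h_a\in(0,\infty)$ be the $\Hs$-measure of a rescaled ball of type
$a$. Splitting it into its children gives $h_a=r^s\sum_{a'}A_{a,a'}h_{a'}$.
\end{proof}

The next statement and its proof are Furstenberg's; see \cite[Section 8.3]{LM}.

\begin{Lemma}\label{intertwine}
There is a matrix $M$ with positive integer entries such that $MA=BM$.
\end{Lemma}
\begin{proof}
By the Perron--Frobenius theorem, an irreducible nonnegative matrix with a positive
right eigenvector has a positive left eigenvector for the same eigenvalue. So
Lemma~\ref{types} provides a positive row vector $\mathbf q$ and a positive column
vector $\mathbf u$ with $\mathbf qA=r^{-s}\mathbf q$ and
$B\mathbf u=r^{-s}\mathbf u$. The matrix $\mathbf u\mathbf q$ is a positive real
solution of $MA=BM$. This is a homogeneous linear system with integer coefficients,
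so its rational solutions are dense among its real solutions. Choose a positive
rational solution and clear the denominators.
\end{proof}

\begin{proof}[Proof of $\ref{comm}\Rightarrow\ref{surj}$]
To each ball $D$ of $Y$ we assign a family $\K(D)$ of pairwise disjoint balls of
$X$, possibly of different levels, such that
\begin{equation}\label{count}
\text{if $D$ has type $b$, then $\K(D)$ has exactly $M_{b,a}$ members of each
type $a$.}
\end{equation}
We begin with the $0$-ball $Y$. Since $s>0$, the set $X$ is infinite and contains
arbitrarily many disjoint balls. Each of them has descendants of all types, so we
can choose $\K(Y)$ satisfying \eqref{count}. Let $l$ be the largest level of its
members.

Suppose that $\K(D)$ has been chosen, where $D$ has type $b$. The children of its
members are pairwise disjoint, and the number of those of type $a$ is
\[(MA)_{b,a}=(BM)_{b,a}=\sum_{b'}B_{b,b'}M_{b',a}.\]
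This is exactly the number of balls of type $a$ that \eqref{count} requires for all
the children of $D$ together. We can therefore distribute the children of the
members of $\K(D)$ into families $\K(D')$ satisfying \eqref{count}, one for each
child $D'$ of $D$. This completes the recursion. Note that if $D$ is an $n$-ball,
then the members of $\K(D)$ have level at most $l+n$.

The union $K(D)$ of the family $\K(D)$ is nonempty and compact, and it is
partitioned by the sets $K(D')$, where $D'$ runs over the children of $D$. Hence
each $x\in K(Y)$ determines a unique chain $D_0\supseteq D_1\supseteq\cdots$ in
which $D_n$ is an $n$-ball and $x\in K(D_n)$. Let $f(x)$ be the single point of
$\bigcap_nD_n$. On $X\setminus K(Y)$, let $f$ be any constant in $Y$.

The map $f\colon X\to Y$ is surjective: if $D_n$ is the $n$-ball about $y\in Y$,
then the nested compact sets $K(D_n)$ have a common point, and $f$ sends it to $y$.
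Moreover, $X\setminus K(Y)$ and the sets $K(D)$, for $n$-balls $D$, are unions of
$(l+n)$-balls. So $f$ maps every $(l+n)$-ball into an $n$-ball, that is,
\[
\dist(x,x')\le r^{l+n}\quad\Longrightarrow\quad
\dist\bigl(f(x),f(x')\bigr)\le r^n.
\]
This also holds for negative integers $n$, since $Y$ has diameter at most $1$.
Therefore $f$ is $r^{-l-1}$-Lipschitz.
\end{proof}

\end{document}
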